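\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\del}{\partial}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\If}{\mathbf{f}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof of topological recursion]{A short proof of topological recursion in\\ non-equivariant cylindrical contact homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fabert and Rossi stated three topological recursion relations for gravitational descendants in non-equivariant cylindrical contact homology. Their proof perturbs averaged multisections over the Deligne--Mumford spaces. Under the same foundational assumptions, we replace this construction by explicit formulas: every section we need is the form $dw/w$ on the cylinder, multiplied by a function of the relative position of two marked points. We obtain the relations (2,0) and (1,1) in their original form, and the relation (0,2) with an additional term. Two examples show that a correction to (0,2) is necessary, and that on the chain level coherence in (1,1) must be understood relative to a reference point.
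\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Symplectic field theory \cite{EGH} counts punctured holomorphic curves in the cylinder over a stable Hamiltonian manifold. Its moduli spaces have boundary in codimension one, so gravitational descendants cannot be defined by Chern classes alone. Fabert \cite{F} defined them as zero sets of sections of the tautological line bundles which are \emph{coherent}, that is, compatible with the product structure of the boundary.

In \cite{FR1} Fabert and Rossi carried genus-zero topological recursion over to the non-equivariant cylindrical homology of Bourgeois and Oancea \cite{BO}. Their main theorem consists of three relations, called (2,0), (1,1) and (0,2). The proof compares tautological bundles under forgetful maps and averages the boundary formula for the psi-class on $\overline{\mathcal M}_{0,n}$. It then perturbs this average to a coherent multisection, a step which is worked out for $n=5$, and takes linear combinations of three such constructions.

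For cylinders one can write the sections down instead. The form $\sigma=dw/w$, evaluated at the marked point with the descendant, is already coherent, and its zero divisor gives (2,0). If $\zeta$ denotes the position of a second marked point relative to the first, then up to a positive factor the section
\[ \frac{\zeta-\rho}{\zeta-1}\,\sigma,\qquad \rho>0, \]
is equal to $\sigma$ wherever the two points are separated by a breaking. It has exchanged the zeros at $\zeta=1$ for zeros at $\zeta=\rho$, and as $\rho\to0$ or $\infty$ the latter become the two-level curves of (1,1). The proof thus comes down to one local computation and one use of Stokes' theorem. Like that of \cite{FR1}, it is conditional on transversality and gluing; see subsection 2.3.

The theorem of \cite{FR1} cannot be proved word for word, and our statement departs from it in two places.

First, \emph{the relation (0,2) is false as printed}, already for $V=S^1$ (subsection 4.2). It omits the curves in which both reference points lie on a sphere bubble. The corresponding term does appear in the later formulas of Fabert and Rossi for mapping tori \cite[Theorem 2.1]{FR2}. We prove (0,2) with an explicit correction. We also recover the bubble term itself when two-level curves are counted by the rule used in \cite{FR1}.

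Second, our sections for (1,1) and (0,2) are averages of collections which are coherent \emph{once a reference point has been singled out}. If no point may be singled out, then (1,1) still holds on homology (subsection 4.1), but in general it fails on the chain level for every choice of sections (subsection 4.3). The relation (2,0) needs neither amendment.

Obtaining topological recursion from a differential with two simple poles is an idea of Witten \cite{W}, see also \cite{DW}. It was used on moduli spaces with boundary by Pandharipande, Solomon and Tessler \cite[Section 4.3]{PST}. Moving two constrained points apart is the familiar argument for the module structure on Floer homology \cite{PSS}. What we add is the observation that together they give coherent sections in closed form.

Section two fixes the setting, and section three contains the theorem and its proof. Section four treats the version on homology and the two examples.

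\section{Non-equivariant cylindrical homology with descendants}

\subsection{Cascades}
Let $V$ be a closed stable Hamiltonian manifold with nondegenerate closed Reeb orbits. As in \cite{FR1}, suppose that $\IR\times V$ contains no holomorphic planes, and either no cylinders with two positive ends or none with two negative ends. On the circle of parametrizations of each orbit fix a Morse function with two critical points. These critical points generate the chain space.

A \emph{cascade} \cite{BO} is a sequence of stable $S^1$-parametrized holomorphic cylinders, which may carry marked points and trees of sphere bubbles. Each cylinder is taken up to translations in domain and target. Consecutive cylinders are joined by gradient segments of finite length, and the outer ends are joined to two generators by gradient half-lines. A segment of length zero is the same as a broken cylinder and represents an interior point of the moduli space. The boundary \emph{faces} occur where a gradient line breaks.

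Each cylinder has a coordinate $w\in\IC^*$, unique up to a positive factor, with $w=\infty$ at the positive end. For a marked point $p_k$ let $w_k$ be its coordinate or, if it lies on a bubble tree, the coordinate of the point where the tree is attached. We call $p_k$ \emph{constrained} if we impose $\arg w_k=0$, and \emph{free} otherwise.

\subsection{Gravitational descendants}
Let $\LL_k$ be the cotangent line at $p_k$. A collection of (multi)sections of $\LL_k$ over all moduli spaces is \emph{coherent} if it is symmetric in the other marked points and if, on every face, it is the pull-back of the section chosen on the factor containing $p_k$. As in \cite{FR2,R}, a descendant of order $j$ is the common zero set of $j$ coherent collections. We fix generic collections once and for all, and restrict them to the spaces with constrained points.

Choose closed forms $\theta_\alpha$ on $V$ with formal variables $t^{\alpha,j}$, where $t^\alpha=t^{\alpha,0}$. The indices $\mu,\nu$ run over forms representing a basis of $H^*(V)$, and $\eta^{\mu\nu}$ is the inverse of the Poincar\'e pairing. Integrating the pulled-back forms over the descendant moduli spaces with $r$ free points, with weight $1/r!$ and the usual Novikov variables, defines the differential $\del$. One further constrained point, carrying $\theta_\alpha$ and a descendant of order $j$, gives the operator $\del_{(\check\alpha,j)}$, and we write $\del_{\check\alpha}=\del_{(\check\alpha,0)}$. Spheres, including constant ones, give the potential $\If$.

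The derivation $N=\sum t^{\beta,j}\,\del/\del t^{\beta,j}$ acts on matrix coefficients and counts free points. We put
\[ \check N\del=\sum t^{\beta,j}\del_{(\check\beta,j)},\qquad \check N(N-1)\del=(N-1)(\check N\del). \]

From now on the constrained point is $p_0$ and the free points are $p_1,\dots,p_r$. Let $\sigma$ be a coherent collection in $\LL_0$. Sections $s_1,\dots,s_r$ of $\LL_0$, given on all moduli spaces and permuted along with the free points, are \emph{coherent with a reference point} if on every face
\begin{itemize}
\item $s_k$ is the pull-back of $s_k$ when $p_k$ and $p_0$ lie in the same factor,
\item $s_k$ is the pull-back of $\sigma$ when they do not.
\end{itemize}
This is ordinary coherence, with the reference point $p_k$ treated as a marked point of a separate kind. The \emph{average} is the symmetric multisection with branches $s_k$ of weight $1/r$. For $r=0$ we take $\sigma$.

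\subsection{Standing assumptions}
We do not address the analytic foundations. We use the following two properties, on which \cite{FR1} also relies.

\begin{itemize}
\item[(A1)] \emph{Transversality and gluing.} The spaces of cascades, also after imposing constraints and generic descendants, are compact oriented manifolds with corners (weighted, branched and piecewise smooth). Their faces are the products of two such spaces. Gluing cylinders whose translations are fixed by marked points preserves orientations. The gluing parameters of the nodes are complex normal coordinates to the nodal divisors.
\item[(A2)] \emph{Splitting.} The integral over a nodal divisor is obtained from the integrals over its sphere and cascade factors by contraction with $\eta^{\mu\nu}$.
\end{itemize}

On the chain level (A2) requires a suitable model for the cohomology of $V$, as is pointed out in \cite[Section 2.1]{FR2}. One may instead read each contraction as a name for the integral over the nodal divisor. This changes nothing in the proof of Theorem \ref{main}.

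\section{Topological recursion in non-equivariant cylindrical homology}

\subsection{The three relations}
Fix $\alpha$ and $i\geq1$, and abbreviate
\[ A=\del_{(\check\alpha,i-1)},\qquad F^\nu=\frac{\del^2\If}{\del t^{\alpha,i-1}\del t^\mu}\,\eta^{\mu\nu}. \]
After multiplying $\theta_\alpha$ by an auxiliary variable of the same parity, all insertions are even. No Koszul signs then occur, and $[P,Q]_+=PQ+QP$ below. In the operator $\del_{(\check\alpha,i)}$ on the left-hand sides, the last of the $i$ sections at $p_0$ is chosen specially. All other sections are the generic ones fixed above.

\begin{theorem}\label{main}
Assume (A1) and (A2). For three special choices of sections, independent of $\alpha$ and $i$, the following relations hold on the chain level:
\begin{align*}
\textup{(2,0):}&& \del_{(\check\alpha,i)}&=F^\nu\del_{\check\nu},\\
\textup{(1,1):}&& N\del_{(\check\alpha,i)}&=F^\nu N\del_{\check\nu}+\tfrac12[A,\check N\del]_+,\\
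\textup{(0,2):}&& N(N-1)\del_{(\check\alpha,i)}&=F^\nu N(N-1)\del_{\check\nu}+[A,\check N(N-1)\del]_++E,
\end{align*}
where
\[ E=[NA,\check N\del]_+-\bigl(N(N-1)F^\nu\bigr)\del_{\check\nu}. \]
The first choice is a coherent collection. The other two are limits of averages of collections which are coherent with a reference point.
\end{theorem}

As in \cite{FR1}, the limit pushes the zero sets into the singular curves. It is taken coefficient by coefficient in the resulting operators. The statement in \cite{FR1} has $E=0$.

\subsection{Proof of the Main Theorem}
Let $\NN$ stand for the moduli spaces which define $A$. For a chain $Z$ in these spaces, let $\langle Z\rangle$ be the operator obtained by integrating over $Z$ instead of $\NN$. Then $\del_{(\check\alpha,i)}$ is $\langle\,\cdot\,\rangle$ of the zero divisor of the special section. For the average of $s_1,\dots,s_r$ this means
\begin{equation}\label{av}
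N\del_{(\check\alpha,i)}=\Bigl\langle\sum_k s_k^{-1}(0)\Bigr\rangle .
\end{equation}

Let $\BB\subset\NN$ be the sum of the nodal divisors on which $p_0$ lies on the sphere. Write $\BB=\BB_k'+\BB_k''$, where $p_k$ lies off this sphere on $\BB_k'$ and on it on $\BB_k''$. On $\BB$ the constraint on $p_0$ becomes a constraint on the node, so (A2) gives
\begin{equation}\label{nodal}
\langle\BB\rangle=F^\nu\del_{\check\nu},\qquad
\Bigl\langle\sum_k\BB_k'\Bigr\rangle=F^\nu N\del_{\check\nu},\qquad
\Bigl\langle\sum_k\BB_k''\Bigr\rangle=(NF^\nu)\del_{\check\nu}.
\end{equation}

\medskip\noindent\textbf{The section $\sigma$.}
On the cylinder which carries $p_0$ take the form $dw/w$, extended by zero to the bubbles, and let $\sigma\in\LL_0$ be its value at $p_0$. It is unchanged by rescaling $w$ and does not involve the other marked points. When the cylinder breaks, $dw/w$ converges to $dw/w$ on each piece. Hence $\sigma$ is coherent.

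\medskip\noindent\textbf{The relative position $\zeta_k$.}
We want to use the ratio $w_k/w_0$, but it has to be continued across the gradient segments. Fix an increasing diffeomorphism $\chi:\IR\to(-2,2)$ which is the identity near $0$. Define $\zeta_k$ by $\arg\zeta_k=\arg w_k-\arg w_0$ and
\[
\log|\zeta_k|=\begin{cases}\chi(\log|w_k/w_0|)&\text{if $p_k$ and $p_0$ lie on the same cylinder,}\\
\pm(2+T)&\text{if $p_k$ lies on a higher ($+$) or lower ($-$) one.}\end{cases}
\]
Here $T\in[0,\infty]$ is the total length of the gradient segments between the two points. The two cases agree at $T=0$. So $\zeta_k$ is a continuous, piecewise smooth map to $\IC^*$ compactified by two circles, and it equals $w_k/w_0$ near the value $1$. We have $|\zeta_k|\in\{0,\infty\}$ exactly on the faces which separate $p_k$ from $p_0$. On every other face, $\zeta_k$ is pulled back from the factor containing both points.

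For $\rho>0$ put
\[ g_\rho=\frac{\zeta_k-\rho}{|\zeta_k|+\rho}. \]
This function equals $-1$ where $|\zeta_k|=0$ and $e^{\sqrt{-1}\arg\zeta_k}$ where $|\zeta_k|=\infty$. Therefore
\begin{equation}\label{ends}
g_\rho=g_1\quad\text{and}\quad|g_1|=1\qquad\text{on the faces separating $p_k$ from $p_0$.}
\end{equation}

\begin{lemma}\label{local}
The quotient $\tau_k=\sigma/g_1$ extends continuously to $\NN$. The zero divisors of $\sigma$, $g_1$ and $\tau_k$ are $\BB$, $\BB_k''$ and $\BB_k'$, respectively.
\end{lemma}

\begin{proof}
At a given point of $\NN$ let $S_0$ be the cylinder carrying $p_0$. Let $S_1,\dots,S_m$, $m\geq0$, be the chain of spheres leading from it to $p_0$. Put $v_0=w$, and choose an affine coordinate $v_j$ on $S_j$ with the node towards $S_{j-1}$ at infinity. Nearby curves are glued by $v_{j-1}=a_j+q_jv_j$, with gluing parameters $q_j$.

Let $S_1,\dots,S_n$ be those spheres of the chain which also lie on the way to $p_k$, with $n=0$ if there are none. Then
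\[ dw=q_1\cdots q_m\,dv_m,\qquad w_k-w_0=q_1\cdots q_n\bigl(v_n(p_k)-v_n(p_0)\bigr). \]
The last factor is nonzero, because the two points project to different points of $S_n$. (If $p_k$ lies on another cylinder, we only need that $g_1\neq0$.) Up to nowhere vanishing factors we thus have
\[ \sigma=q_1\cdots q_m,\qquad g_1=q_1\cdots q_n,\qquad \tau_k=q_{n+1}\cdots q_m. \]
Finally, $\{q_j=0\}$ is a local branch of $\BB_k''$ for $j\leq n$ and of $\BB_k'$ for $j>n$.
\end{proof}

Let $W_k(\rho)=\{\zeta_k=\rho\}$ be the zero divisor of $g_\rho$. It is a level set of $|\zeta_k|$ in the space $Y_k\subset\NN$ on which $p_k$ is constrained as well. By (A1) and Sard's theorem it is cut out transversally for almost all $\rho$, and we use only such values.

\begin{lemma}\label{limit}
The operator $\langle\sum_kW_k(\rho)\rangle$ tends to $A\circ\check N\del$ as $\rho\to\infty$, and to $\check N\del\circ A$ as $\rho\to0$.
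\end{lemma}

\begin{proof}
The integrand is closed, so we apply Stokes' theorem to $Y_k\cap\{|\zeta_k|\geq\rho\}$. The boundary consists of $W_k(\rho)$, the faces with $|\zeta_k|=\infty$, and the parts $\{\rho\leq|\zeta_k|<\infty\}$ of the remaining faces. These last parts decrease to the empty set as $\rho\to\infty$, so their integrals tend to zero. Hence the integral over $W_k(\rho)$ tends to the integral over the faces with $|\zeta_k|=\infty$.

Such a face is the product of an upper space of cascades, with constrained point $p_k$, and a lower one, with constrained point $p_0$. The other marked points are distributed in all possible ways, and their descendants split by coherence. The space $W_k(\rho)$ is oriented as a space of curves on which both $p_0$ and $p_k$ have fixed positions, so by (A1) the limiting orientation is the product orientation. Summing over $k$ gives $A\circ\check N\del$. The case $\rho\to0$ is the same with the factors exchanged.
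\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (2,0) take $\sigma$. The relation is Lemma \ref{local} together with \eqref{nodal}.

For the other two relations put
\[ s_k^\rho=g_\rho\,\tau_k,\qquad \tilde s_k^\rho=g_\rho\,g_{1/\rho}\,\overline{g_1}\,\tau_k. \]
By \eqref{ends}, both are equal to $\sigma$ on the faces which separate $p_k$ from $p_0$. On all other faces they are pulled back from the factor containing both points, because $\sigma$ and $\zeta_k$ are. So they are coherent with a reference point. By Lemma \ref{local} their zero divisors are
\[ \BB_k'+W_k(\rho)\qquad\text{and}\qquad \BB_k'-\BB_k''+W_k(\rho)+W_k(1/\rho). \]

Take the average of the sections $s_k^\rho$ and $s_k^{1/\rho}$, and let $\rho\to\infty$. Then \eqref{av}, \eqref{nodal} and Lemma \ref{limit} give (1,1).

For the average of the $\tilde s_k^\rho$ the same three facts give
\[ N\del_{(\check\alpha,i)}=F^\nu N\del_{\check\nu}-(NF^\nu)\del_{\check\nu}+[A,\check N\del]_+ . \]
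Apply $N-1$ and use the Leibniz rule. The two terms $(NF^\nu)N\del_{\check\nu}$ cancel, and what remains is (0,2).
\end{proof}

\subsection{The bubble term in (0,2)}
In \cite[Section 4.3]{FR1} the two-level curves in the zero set of a limiting section are counted by a rule: constrain one of the reference points, and average over this choice. If one takes this rule as the definition of the count, the correction to (0,2) has the shape known from Gromov--Witten theory. Let $\omega_{kl}\in\LL_0$ be the value at $p_0$ of the differential with residues $1$ and $-1$ at $p_k$ and $p_l$.

\begin{proposition}\label{bubble}
Count the nodal zero divisors of $\omega_{kl}$ with their multiplicities, and count the faces on which it vanishes identically by the above rule. Then the average over all pairs $k\neq l$ satisfies (0,2) with $E$ replaced by
\[ S=\frac{\del A}{\del t^\mu}\,\eta^{\mu\nu}\,N(N-1)\frac{\del\If}{\del t^\nu}. \]
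\end{proposition}

\begin{proof}
We have
\[ \omega_{kl}=\frac{(w_k-w_l)\,w_0}{(w_0-w_k)(w_0-w_l)}\,\sigma, \]
where points on other cylinders are sent to $0$ or $\infty$. By the computation in Lemma \ref{local}, along a nodal divisor $\sigma$ has order one if $p_0$ is on the sphere, and $w_a-w_b$ has order one if both $p_a$ and $p_b$ are. Otherwise these orders are zero. So $\omega_{kl}$ has order one if the node separates $p_0$ from both $p_k$ and $p_l$, and order zero if not.

Summed over ordered pairs, these divisors contribute $F^\nu N(N-1)\del_{\check\nu}$ when $p_0$ is on the sphere, and $S$ when $p_k$ and $p_l$ are. The faces on which $\omega_{kl}$ vanishes identically are likewise those separating $p_0$ from both points. By the rule they contribute $[A,\check N(N-1)\del]_+$.
\end{proof}

We do not claim that, with two reference points, this rule arises as a limit of coherent sections. This is why Theorem \ref{main} is stated with $E$.

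\section{Applications and examples}

\subsection{The relation (1,1) on homology}
If one wants only sections which are coherent without a reference point, then $\sigma$ alone gives (1,1) up to chain homotopy.

\begin{proposition}\label{homology}
For the coherent collection $\sigma$, the operators $N\del_{(\check\alpha,i)}-F^\nu N\del_{\check\nu}$ and $\frac12[A,\check N\del]_+$ are homotopic chain maps.
\end{proposition}

\begin{proof}
By (2,0) the first operator is $(NF^\nu)\del_{\check\nu}$. Consider the chain $\{\zeta_k\in[1,\infty]\}$, and let $K$ be the operator given by its sum over $k$. Its boundary consists of $\{\zeta_k=\infty\}$, of $-\BB_k''$, and of faces on which $p_0$ and $p_k$ lie in the same factor. On the latter it is the product of a chain of the same kind with a moduli space counted by $\del$. Stokes' theorem gives
\[ A\circ\check N\del-(NF^\nu)\del_{\check\nu}=\pm(\del K+K\del). \]
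The chain $\{\zeta_k\in[0,1]\}$ does the same for $\check N\del\circ A$.
\end{proof}

For $i=1$, the part of this identity which is linear in $t^\beta$ is the action of quantum cohomology on non-equivariant homology from \cite[Section 5.2]{FR1}.

\subsection{Example: the circle}
We show that (0,2) fails with $E=0$, whatever coherent sections are chosen. Let $V=S^1$ and $\theta_0=1$. Set all variables except $t=t^{0,0}$ to zero, and take $\alpha=0$, $i=2$. We consider the diagonal entry of a generator over the simple orbit.

Only the orbit cylinder contributes. The moduli space with one constrained and $r$ free points is regular of dimension $2r$. Hence $\del_{\check0}=1$ and $\check N\del=t$. Moreover
\[ F^0=\frac{t^2}{2}\int_{\overline{\mathcal M}_{0,4}}\psi=\frac{t^2}{2}, \]
and the other $F^\nu$ vanish. Since $N(N-1)1=0$ and $(N-1)t=0$, the right-hand side of (0,2) without $E$ is zero.

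The left-hand side is $n\,t^2$, where $n$ counts the common zeros of two sections of $\LL_0$ on the four-dimensional space with $r=2$. On each face the sections are pulled back from a factor of dimension at most two. A generic homotopy of such pairs has no common zeros over the boundary, since $2+1<4$. So $n$ does not depend on the choice, with or without reference points. By (2,0) we have $\del_{(\check0,2)}=t^2/2$, that is, $n=1$. The uncorrected relation would therefore read $t^2=0$.

In this example $A=t$, and both corrections supply the missing amount: $E=2t^2-t^2=t^2$ and $S=t^2$.

\subsection{Example: the Floer case}
We show that in general no collection which is coherent without a reference point satisfies (1,1) on the chain level, and neither does a limit of such collections.

Let $V=S^1\times T^4$, with the stable Hamiltonian structure of a small Morse function on $T^4$. Take for this function a sum of four functions on the circle factors, each with two maxima and two minima. We consider the orbits of period one, whose cylinders are Floer trajectories and are regular for a generic almost complex structure. For a small Morse function on an aspherical manifold the Floer complex is the Morse complex \cite{SZ}. So there are generators $x_3,\dots,x_0$, over distinct orbits $\gamma_3,\dots,\gamma_0$, such that $x_{j-1}$ has coefficient $\pm1$ in $Dx_j$, where $D=\del|_{t=0}$.

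Include three exact forms $\theta_a=dh_3$, $\theta_b=dh_2$ and $\theta_c=d\kappa$ among the chosen forms. Here the function $h_j$ equals $1$ on $\gamma_j$ and $0$ on the other orbits. The one-form $\kappa$ has integral $1$ over $\gamma_1$ and $0$ over the other orbits. Let $G_j$ be the projection onto the generators over $\gamma_j$, and write $\del_b,\del_c,\del_{bc}$ for derivatives of $\del$ in $t^b,t^c$. At $t=0$, Stokes' theorem along the constraint line or over the cylinders gives
\[ \del_{\check a}=\pm[D,G_3],\qquad\del_{\check b}=\pm[D,G_2],\qquad\del_c=\pm[D,G_1]. \]
Also $\del_b=\del_{bc}=0$ at $t=0$. Indeed, forgetting a free point has two-dimensional fibres, over which a one-form integrates to zero. The only exception is a lone orbit cylinder, and there $\theta_b$ vanishes.

Suppose that (1,1) holds for $B=\del_{(\check a,1)}$. Since $\theta_a$ is exact we have $F^\nu=0$, so that $NB=\frac12[\del_{\check a},\check N\del]_+$ is a chain map. By coherence $B$ is a chain map too. Applying $N$ to $[\del,B]=0$ then gives $[N\del,B]=0$. The coefficient of $t^bt^c$ in this equation says, with graded brackets, that
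\[ \bigl[\del_c,[\del_{\check a},\del_{\check b}]_+\bigr]=0\qquad\text{at }t=0. \]

Now $[D,G_j]$ consists of those steps of $D$ which enter or leave $\gamma_j$, and every such step lowers the action. In the entry from $x_3$ to $x_0$, therefore, only the order $\del_c\circ\del_{\check b}\circ\del_{\check a}$ contributes, and only through $x_3\to x_2\to x_1\to x_0$. This entry is $\pm1$, a contradiction.

\end{document}
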